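\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\Of{{\mathcal O}}
\def\Rf{{\mathcal R}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\ft{{\mathfrak t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}

\begin{document}
\sloppy
\title[Flag varieties with finitely many unipotent structures]
{Flag varieties with finitely many\\ unipotent group structures}
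\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find all flag varieties that can be realized as equivariant compactifications of unipotent
groups in only finitely many ways, and we list these realizations. We also show that, with six
exceptions, every Hermitian symmetric or adjoint variety of Picard number one compactifies
one and the same unipotent group in infinitely many ways.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a flag variety over an algebraically closed field $\KK$ of characteristic zero.
The identity component $G$ of $\Aut(X)$ is semisimple and acts on $X$ transitively~\cite{Dem}.
Whenever we write $X=G/P$, we use this group $G$. By a \emph{unipotent structure} on $X$ we
mean a unipotent subgroup $H\subset G$ with $\dim H=\dim X$ which has an open orbit in $X$.
The action on this orbit is free, so $X$ is an equivariant compactification of $H$. Two
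structures are \emph{equivalent} if they are conjugate in $\Aut(X)$. The unipotent radical
of a parabolic subgroup opposite to $P$ is the standard example.

Much is known when the group $H$ is prescribed. Hassett and Tschinkel~\cite{HT} proved that
$\PP^n$ has finitely many structures with $H\cong\GG_a^n$ if and only if $n\le 5$.
Arzhantsev~\cite{Ar} found all flag varieties with a commutative structure. If the Picard
number is one and $X\ne\PP^n$, such a structure is unique. This is due to Sharoyko~\cite{Sh}
for quadrics, and to Fu and Hwang~\cite{FH} and Devyatov~\cite{Dev} in general. Fu and Hwang
asked in~\cite{FH} whether their uniqueness theorem has an analogue for other linear algebraic
groups. Cheong~\cite{Ch} obtained one, for most flag varieties, when $H$ is isomorphic to the
unipotent radical of $P$; see also~\cite{Op}. The case of Heisenberg groups was settled by
Ding, Fu and Luo~\cite{DFL}.

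Here we put no restriction on $H$. For projective spaces and quadrics this amounts to the study
of complete left-invariant affine structures and of flat left-invariant metrics on unipotent
groups, see~\cite{FG} and~\cite{AM}. In particular, continuous families are known to occur
already on $\PP^3$. Our first result solves the finiteness problem for all flag varieties.
Denote by $\rho$ the Picard number of $X$, and by $\ell=\operatorname{rk}G-\rho$ the semisimple
rank of a Levi subgroup of $P$. We write $\IG(2,6)$ and $\OG(2,7)$ for the varieties of
isotropic planes in the symplectic space $\KK^6$ and in the orthogonal space $\KK^7$.

\begin{theorem}\label{finite}
A flag variety $X$ has finitely many unipotent structures up to equivalence if and only if one
of the following holds:
\begin{enumerate}
\item $\ell=0$;
\item $\ell=1$;
\item $X$ is $\Gr(2,4)$, $\IG(2,6)$ or $\OG(2,7)$.
\end{enumerate}
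The number of $G$-conjugacy classes of structures is $1$ in case~$(1)$, $2^\rho$ in case~$(2)$,
and $8$, $8$, $9$ respectively in case~$(3)$.
\end{theorem}

The proof gives a representative of every class. In an infinite family the isomorphism type of
$H$ may vary, so Theorem~\ref{finite} does not by itself bear on the question of Fu and Hwang.
Our second result shows that for general unipotent groups the answer is negative, even if
uniqueness is weakened to finiteness. Recall that the adjoint variety of a simple Lie algebra
$\fg$ is the closed orbit in $\PP(\fg)$. Let $Q^n$ be the smooth quadric of dimension $n$.

\begin{theorem}\label{fixed}
Let $X$ be a Hermitian symmetric or an adjoint variety of Picard number one. Then there is a
unipotent group which $X$ compactifies in infinitely many inequivalent ways, unless $X$ is
$\PP^1$, $\PP^2$, $Q^3$, $Q^4$, $\OG(2,7)$ or the adjoint variety of type $G_2$.
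\end{theorem}

By Theorem~\ref{finite}, none of the six exceptions can be removed.

\section{Proof of Theorem~\ref{finite}}

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$. The variety $X$ is given by a
set $\Sigma$ of \emph{marked} simple roots, which meets every component of the Dynkin diagram.
There are $\rho$ marked and $\ell$ unmarked simple roots. Give degree $1$ to the former and
degree $0$ to the latter. This defines a grading $\fg=\bigoplus\fg_i$ of $\fg=\Lie(G)$. Put
$$
\fl=\fg_0,\qquad V=\fg_1,\qquad \fn=\fg_{\ge 1},
$$
and let $L$ and $N$ be the connected subgroups with Lie algebras $\fl$ and $\fn$. Put
$B_L=B\cap L$. The Lie algebra $\fn$ is generated by $V$. The $L$-module $V$ is a direct sum of
$\rho$ simple modules, whose lowest weights are the marked roots. We take for $P$ the parabolic
subgroup with Lie algebra $\fg_{\le 0}$. The open $B$-orbit in $X$ is the affine space
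$\Of=LN/L$, and its stabilizer in $G$ is $LN$. For $a\in\fl$ and $x\in\fn$ we write $ax$
instead of $[a,x]$.

Let $\Rf$ be the set of linear maps $\phi\colon\fn\to\fl$ whose values are nilpotent elements
of $\fg$ and which satisfy
\begin{equation}\label{eq1}
[\phi(x),\phi(y)]=\phi\bigl([x,y]+\phi(x)y-\phi(y)x\bigr)\qquad\text{for all } x,y\in\fn .
\end{equation}
The group $L$ acts on $\Rf$. The first lemma is a version of the usual description of simply
transitive affine actions on a nilpotent group, cf.~\cite{BDV}.

\begin{lemma}\label{graph}
The assignment $\phi\mapsto\fh=\{x+\phi(x):x\in\fn\}$ induces a bijection between the
$L$-orbits in $\Rf$ and the $G$-conjugacy classes of unipotent structures on $X$.
\end{lemma}

\begin{proof}
Every structure $H$ is conjugate to a subgroup of $B$, so we may assume that $H\subset LN$.
The open $H$-orbit then lies in $\Of$. Orbits of a unipotent group on an affine variety are
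closed~\cite{Ro}, so this orbit is $\Of$. Hence $LN=LH$, and $\fh=\Lie(H)$ is complementary to
$\fl$ in $\fl\oplus\fn$. Thus $\fh$ is the graph of a linear map $\phi\colon\fn\to\fl$.
A graph is a subalgebra exactly when \eqref{eq1} holds, and $x+\phi(x)$ is nilpotent exactly
when $\phi(x)$ is. Therefore $\phi\in\Rf$. Conversely, the graph of any $\phi\in\Rf$ is the Lie
algebra of a unipotent subgroup of $LN$ with an open orbit in $\Of$.

Suppose that $H$ and $gHg^{-1}$ are structures contained in $LN$. Then $g$ preserves $\Of$, so
$g\in LN=LH$. Hence the two structures are conjugate under $L$.
\end{proof}

Since $G$ has finite index in $\Aut(X)$, we have to decide when $\Rf$ consists of finitely many
$L$-orbits. For $\phi\in\Rf$ put $\fa=\im\phi$ and $\fm=\Ker\phi$. The space $\fa$ is the
projection of $\fh$ to $\fl$, so it is a subalgebra, and $\fm=\fh\cap\fn$ is an ideal of $\fh$.
We study $\fm$ by comparing the extreme homogeneous components of commutators, as was done for
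commutative structures in~\cite{Ar}. Let $\fm_i$ be the projection of $\fm\cap\fg_{\ge i}$
to $\fg_i$.

\begin{lemma}\label{leading}
One has
$$
\fa\,\fm_i\subseteq\fm_i,\qquad [\fm_i,\fm_j]\subseteq\fm_{i+j},\qquad
\sum_{i\ge 1}\dim\fg_i/\fm_i=\dim\fa .
$$
If $\phi\ne 0$, then $\fm_1\ne V$. If $\dim\fa=1$, then $\phi$ vanishes on $\fg_{\ge 2}$.
\end{lemma}

\begin{proof}
Let $x\in\fm\cap\fg_{\ge i}$ have the component $x_i$ in $\fg_i$, and let $y\in\fn$. The element
$[y+\phi(y),x]$ lies in $\fm\cap\fg_{\ge i}$, and its component in $\fg_i$ is $\phi(y)x_i$.
This proves the first inclusion. The second one holds because $\fm$ is a subalgebra, and the
equality follows from $\sum\dim\fm_i=\dim\fm$.

If $\fm_1=V$, then $\fm_i=\fg_i$ for all $i$, since $V$ generates $\fn$; thus $\phi=0$.
If $\dim\fa=1$, it follows that $\fm_i=\fg_i$ for all $i\ge 2$, that is,
$\fm\supseteq\fg_{\ge 2}$.
\end{proof}

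Let $\Rf_1\subseteq\Rf$ consist of the maps which vanish on $\fg_{\ge 2}$. We regard them as
maps $V\to\fl$. For such maps condition~\eqref{eq1} becomes
\begin{equation}\label{eq2}
[\phi(x),\phi(y)]=\phi\bigl(\phi(x)y-\phi(y)x\bigr)\qquad\text{for all } x,y\in V.
\end{equation}
In particular, if $\fa\subset\fl$ is a commutative subalgebra consisting of nilpotent elements,
then
\begin{equation}\label{eq3}
\Hom(V/\fa V,\,\fa)\subseteq\Rf_1 .
\end{equation}
All elements of $\Rf$ of rank one arise in this way. Indeed, by Lemma~\ref{leading} such an
element has the form $\phi(x)=\chi(x)a$, where $\chi\in V^*$ and $a$ is nilpotent.
Condition~\eqref{eq2} says that $\chi\circ a$ is proportional to $\chi$. Since $a$ is nilpotent,
$\chi\circ a=0$.

\subsection*{The finite cases}

If $\ell=0$, then $\fl=\Lie(T)$ and $\Rf=\{0\}$.

Let $\ell=1$. Let $\beta$ be the unmarked simple root and $e$ a root vector for it. Every
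nonzero $\phi\in\Rf$ is conjugate to a map with image $\KK e$, that is, to a nonzero element of
$\Hom(V/eV,\KK e)$. Two such elements are conjugate under $L$ only if they are conjugate under
the normalizer $B_L$ of $\KK e$. The unipotent radical of $B_L$ acts on $\Hom(V/eV,\KK e)$
trivially. The weights of $T$ in this space are $\beta-\alpha$, $\alpha\in\Sigma$. They are
linearly independent and have multiplicity one. So the orbits in $\Rf$ correspond to the
subsets of $\Sigma$, and there are $2^\rho$ of them.

In case~(3) the diagram is $A_3$, $C_3$ or $B_3$, and $\Sigma$ consists of the middle root
$\alpha_2$. Let $e$ and $f$ be root vectors for $\alpha_1$ and $\alpha_3$, where $\alpha_1$ is
joined to $\alpha_2$ by a simple edge. We identify
$$
V=\KK[s,t]/(s^2,t^m)
$$
so that $e$ and $f$ act as multiplication by $s$ and $t$. Here $m=2$ for $A_3$ and $C_3$, and
$m=3$ for $B_3$. Up to conjugation, $\fa$ is one of
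$$
0,\qquad \KK e,\qquad \KK f,\qquad \KK(e+f),\qquad \langle e,f\rangle,
$$
and these subalgebras are pairwise non-conjugate under $L$.

Let $\fa=\KK a$. We have to count the orbits of the normalizer of $\fa$ on the nonzero elements
of $\Hom(V/aV,\fa)$. Note that the center of $L$ acts on this space by arbitrary nonzero scalars.
For $a=e$ we get the simple $\SL(2)$-module of dimension $m$, which gives one orbit for $m=2$
and two orbits for $m=3$. For $a=f$ we get the simple module of dimension $2$ and one orbit.
For $a=e+f$ one has $V/aV=\KK[s]/(s^2)$. The normalizer lies in $B_L$ and contains its unipotent
radical, which acts by multiplication by the elements $1+cs$. This gives two orbits, according
to whether $\phi(s)$ vanishes or not. Altogether there are $m+2$ orbits of rank one.

Now let $\fa=\langle e,f\rangle$. We claim that $\phi\in\Rf_1$. For $A_3$ this is clear, since
$\fg_2=0$. In the other two cases $\fg_3=0$ and $\fm_2=\fm\cap\fg_2$. Suppose that
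$\fm_2\ne\fg_2$. By Lemma~\ref{leading}, $\fm_1$ and $\fm_2$ are $\fa$-stable hyperplanes in $V$
and $\fg_2$. For $B_3$ the algebra $\fn$ is the Heisenberg algebra of dimension $7$. So
$\fm_2=0$, and $\fm_1$ is an isotropic hyperplane in a symplectic space of dimension $6$, which
is impossible.

For $C_3$ the space $\fg_2$ has the basis $z,\,ez,\,e^2z$, where $z=[1,t]$ is a root vector for
$2\alpha_2+\alpha_3$, and $f$ acts on $\fg_2$ trivially. Hence
$\fm_1=\langle s,t,st\rangle$ and $\fm_2=\langle ez,e^2z\rangle$. Put $a=\phi(z)$. Then $a\ne 0$,
and $\phi(t)\in\KK a$ because $t\in\fm+\fg_2$. Applying \eqref{eq1} to $z$ and $y\in V$, and
using $\fa z\subseteq\fm_2$, we obtain $\phi(aV)=0$. Applying \eqref{eq1} to the vectors $1$
and $t$, we obtain
$$
0=\phi\bigl(z+\phi(1)\,t-\phi(t)\,1\bigr).
$$
Here $\phi(1)\,t\in\KK st\subseteq aV$ and $\phi(t)\,1\in aV$. So $\phi(z)=0$, a contradiction.
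The claim is proved.

The kernel of $\phi\colon V\to\fa$ is now an ideal of codimension two in the local algebra $V$,
so it contains $(s,t)^2$. Identify $\fa$ with $W=\langle s,t\rangle\subset V$. Then $\phi$ is
determined by
$$
b=\phi(1)\in W\qquad\text{and}\qquad \xi=\phi|_W\in\End(W).
$$
The only nontrivial instance of \eqref{eq2} is $x=1$, $y\in W$, and it reads $\xi^2=0$.
The map $\phi$ is onto if and only if $\xi\ne 0$ and $b\notin\im\xi$. The normalizer of $\fa$ is
$B_L$. It has three orbits on the lines in $\fa$, so we may assume that $\im\xi$ is exactly one
of $\KK s$, $\KK t$, $\KK(s+t)$. This line determines $\xi$ up to a scalar. The unipotent radical
of $B_L$ fixes $\xi$ and adds an arbitrary element of $\im\xi$ to $b$. An element of $T$ on which
$\alpha_1,\alpha_2,\alpha_3$ take the values $c,d,c$ sends $(\xi,b)$ to $(d^{-1}\xi,\,cd^{-1}b)$.
Thus each of the three lines gives one orbit. The total number of orbits in $\Rf$ is
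$1+(m+2)+3=m+6$, as stated.

\subsection*{The infinite cases}

We first reduce the problem to diagrams of rank at most four. Let $\fg'\subseteq\fg$ be a
reductive subalgebra containing $\ft=\Lie(T)$, and let $\fg''$ be the sum of the root spaces not
contained in $\fg'$. Then $\fl=\fl'\oplus\fl''$ and $V=V'\oplus V''$ accordingly. Let $L'$ be the
connected subgroup with Lie algebra $\fl'$. Let $\Rf_1'$ be the set of maps $V'\to\fl'$ with
nilpotent values which satisfy~\eqref{eq2} on $V'$.

\begin{lemma}\label{sub}
Extension by zero on $V''$ embeds $\Rf_1'$ into $\Rf_1$. Every $L$-orbit meets $\Rf_1'$ in
finitely many $L'$-orbits.
\end{lemma}

\begin{proof}
The first assertion follows from $\fl'V''\subseteq V''$. For the second one we use the tangent
space argument of Richardson~\cite{Ri}. Let $\phi\in\Hom(V',\fl')$, $a\in\fl''$ and $x\in V'$.
Since $[\fg'',\fg']\subseteq\fg''$, we have $\phi(ax)=0$ and
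$$
(a\cdot\phi)(x)=[a,\phi(x)]-\phi(ax)\in\fl''.
$$
It follows that $(\fl\cdot\phi)\cap\Hom(V',\fl')=\fl'\cdot\phi$. Let $Z$ be the intersection of
an $L$-orbit with $\Hom(V',\fl')$. At each point of $Z$, the tangent space to $Z$ coincides with
the tangent space to the $L'$-orbit. So all $L'$-orbits in $Z$ are open, and there are finitely
many of them.
\end{proof}

Assume that $X$ is not listed in Theorem~\ref{finite}. Then the marked Dynkin diagram has a full
subdiagram of one of the following kinds:
\begin{itemize}
\item[(a)] two marked vertices together with two non-adjacent unmarked vertices;
\item[(b)] a chain of three vertices in which the only marked vertex is an end;
\item[(c)] the diagram $D_4$ in which the only marked vertex is the central one.
\end{itemize}
Indeed, every connected component of the unmarked part is adjacent to a marked vertex. If some
component has at least two vertices, we get (b). Otherwise the $\ell\ge 2$ unmarked vertices are
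pairwise non-adjacent. If $\rho\ge 2$, we get (a). If $\rho=1$, the diagram is a star with a marked
center. Since case~(3) is excluded, we get (c).

By Lemma~\ref{sub}, it suffices to find infinitely many orbits in $\Rf_1$ for each of these
diagrams. We omit the primes.

\smallskip
\emph{Case} (a). Let $\fa$ be spanned by the root vectors of the two unmarked roots. Then
$\dim V/\fa V=2$, and \eqref{eq3} is a space of $2\times 2$ matrices $(m_{ij})$. Two invertible
matrices can be conjugate only under the normalizer $B_L$ of $\fa$. This group acts by rescaling
rows and columns, so it preserves $m_{11}m_{22}/m_{12}m_{21}$.

\smallskip
\emph{Case} (b1): the unmarked vertices form $A_2$. Then $[\fl,\fl]=\mathfrak{sl}(E)$ with
$\dim E=3$. One has $V=E$ for $A_3$ and $B_3$, and $V=S^2E$ for $C_3$. Choose a line $E_1\subset E$,
and put $F=E/E_1$ and $\fa=\Hom(F,E_1)$. Then $V/\fa V$ is $F$ or $S^2F$, and the space
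\eqref{eq3} is
$$
F^*\otimes F^*\qquad\text{or}\qquad S^2F^*\otimes F^*.
$$
Its general elements are surjective maps, so they can be conjugate only under the normalizer of
$\fa$. The normalizer acts through the four-dimensional group $\SL(F)\times\GG_m$. The second
space has dimension six. On the first one, the ratio of the determinants of the symmetric and the
skew-symmetric parts of a bilinear form is a non-constant invariant. In both cases there are
infinitely many orbits.

\smallskip
\emph{Case} (b2): the diagram is $C_3$ and $[\fl,\fl]=\mathfrak{sp}(V)$ with $\dim V=4$. Let
$\Lambda\subset V$ be a Lagrangian plane, $\fa$ the nilpotent radical of its stabilizer, and
$F=V/\Lambda$. Then $\fa V=\Lambda$, and \eqref{eq3} is the six-dimensional space
$F^*\otimes S^2F^*$. A general map in it has kernel $\Lambda$ in $V$. So two general maps can be
conjugate only under the stabilizer of $\Lambda$, which again acts through $\SL(F)\times\GG_m$.

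\smallskip
\emph{Case} (b3): the diagram is $B_3$ and $[\fl,\fl]=\mathfrak{so}(V)$ with $\dim V=5$. We use a
double extension in the sense of~\cite{AM}. Write $V=\KK p\oplus E\oplus\KK q$, where $p$ and $q$
are isotropic, $(p,q)=1$, and $E=\langle p,q\rangle^\perp$. For $a\in E$ define
$\nu_a\in\mathfrak{so}(V)$ by
$$
\nu_aq=a,\qquad \nu_au=-(a,u)\,p\quad(u\in E),\qquad \nu_ap=0 .
$$
These operators are nilpotent and commute. For $b\in E$ and $\xi\in\End(E)$ put
$$
\phi(q)=\nu_b,\qquad \phi(u)=\nu_{\xi u}\quad(u\in E),\qquad \phi(p)=0 .
$$
The only nontrivial instance of \eqref{eq2} is $x=q$, $y\in E$, and it reads $\xi^2=0$. Take an
orthonormal basis $u_1,u_2,u_3$ of $E$, and let $\phi_\lambda$, $\lambda\in\KK$, be given by
$$
\xi u_2=u_1,\qquad \xi u_1=\xi u_3=0,\qquad b=u_3+\lambda u_2 .
$$
For all these maps $\fa(\fa V)=\KK p$. Hence an element of $L$ which sends $\phi_\lambda$ to
$\phi_\mu$ lies in the stabilizer of $\KK p$. The unipotent radical of this stabilizer fixes $\xi$
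and changes $b$ by an element of $\im\xi$. An element of its Levi subgroup sends $(\xi,b)$ to
$(c\,g\xi g^{-1},\,c'gb)$ with $g\in\SO(E)$ and $c,c'\in\KK^\times$. So $g$ must preserve
$\im\xi=\KK u_1$ and $\Ker\xi=u_2^\perp$. Then $g$ is diagonal with entries $\pm1$, and
$\mu=\pm\lambda$.

\smallskip
\emph{Case} (c). Here $V=\KK[s_1,s_2,s_3]/(s_1^2,s_2^2,s_3^2)$, where the root vectors
$e_1,e_2,e_3$ of the unmarked roots act as multiplication by $s_1,s_2,s_3$. Put $a=e_1+e_2+e_3$.
Let $M$ be the plane of linear forms $\chi$ on $V$ which vanish on all monomials of degree other
than one and satisfy $\chi(s_1+s_2+s_3)=0$. By \eqref{eq3}, the maps $\chi\otimes a$, $\chi\in M$,
belong to $\Rf_1$. Two nonzero maps of this form can be conjugate only under the normalizer of
$\KK a$. It is generated by the unipotent radical of $B_L$ and by the elements of $T$ which scale
$e_1,e_2,e_3$ equally. Both preserve the point $(\chi(s_1):\chi(s_2):\chi(s_3))$. So
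non-proportional forms give different orbits.

\smallskip
This proves Theorem~\ref{finite}.

\section{Proof of Theorem~\ref{fixed}}

The six exceptions are precisely the Hermitian symmetric and adjoint varieties of Picard number
one that occur in Theorem~\ref{finite}. For every other $X$ we show that one of the families
constructed above contains infinitely many non-conjugate structures with isomorphic Lie algebras.
We return to the notation of Lemma~\ref{sub}.

Let $X$ be Hermitian symmetric, so that $\fn=V$ is commutative. The diagram contains a subdiagram
of kind (b) with $\fg'_2=0$. So we are in Case (b1) with the subdiagram $A_3$ or $C_3$, or in
Case (b3). The last possibility occurs only for $X=Q^5$.

In Case (b1), a surjective map $\phi\colon V'\to\fa$ gives an extension
$$
0\to\fm\to\fh\to\fa\to 0,\qquad \fm=\fm'\oplus V'',\qquad \fm'=V'\cap\Ker\phi,
$$
with $\fm$ and $\fa$ commutative. Both summands of $\fm$ are $\fa$-submodules. Fix a basis
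$a_1,a_2$ of $\fa$, and choose $x_1,x_2\in V'$ with $\phi(x_i)=a_i$. The Lie algebra $\fh$ is
determined by the $\fa$-module $\fm$ and by the class of
$$
w=[x_1+a_1,\,x_2+a_2]=a_1x_2-a_2x_1\in\fa V'
$$
modulo $\fa\,\fm$.

For the subdiagram $A_3$ one has $\fm'=E_1$, independently of $\phi$. The vector $w\in E_1$ is
nonzero whenever the bilinear form $\phi$ is not symmetric. Rescaling $E_1$, we see that all
nondegenerate non-symmetric forms give isomorphic Lie algebras. These forms fill infinitely many
orbits.

For the subdiagram $C_3$ fix a nondegenerate element $c\in S^2F$, and consider the maps
$S^2F\to\fa$ with kernel $\KK c$. They form a four-dimensional family. The stabilizer of $\KK c$
in $\SL(F)\times\GG_m$ has dimension two, so the family meets infinitely many orbits. The module
$\fm$ is the same for all its members. Since $c$ is nondegenerate, $\fa\,\fm'=E_1\cdot E=\fa V'$.
Hence the class of $w$ vanishes, and $\fh\cong\fa\ltimes\fm$ throughout the family.

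In Case (b3), identify $\fh$ with $V$ by the projection along $\fl$. Up to the order of the
arguments, the nonzero brackets of basis vectors for $\phi_\lambda$ are
$$
[q,u_2]=-u_1-\lambda p,\qquad [q,u_3]=-p,\qquad [u_2,u_1]=-p .
$$
Replacing $u_1$ by $u_1+\lambda p$ removes the parameter.

Finally, let $X$ be an adjoint variety which is neither Hermitian symmetric nor one of the
exceptions. Then $G$ is of type $B_r$ or $D_r$ with $r\ge 4$, or $E_6$, $E_7$, $E_8$, $F_4$. The
grading is given by the coroot of the highest root $\theta$. The algebra $\fn=V\oplus\fg_2$ is a
Heisenberg algebra, so $V$ is a symplectic space. The long roots contain a closed subsystem of
type $D_4$. Since the Weyl group is transitive on the long roots, we may assume that this
subsystem contains $\theta$. Together with $\ft$ it defines a subalgebra $\fg'$ which is graded
as in Case (c). By Lemma~\ref{sub}, the maps $\chi\otimes a$, where $\chi$ runs over any nonempty
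open subset of $M$, meet infinitely many $L$-orbits.

The graph of $\chi\otimes a$ may be regarded as a subalgebra of $\mathfrak{sp}(V)\ltimes\fn$.
Therefore its isomorphism type does not change if we apply to $\chi$ a symplectic similitude of
$V$ which commutes with $a$. Include $a$ in the diagonal subalgebra
$\mathfrak{sl}_2\subset\mathfrak{sl}_2^{\,3}=[\fl',\fl']$. There is an orthogonal decomposition of
$\mathfrak{sl}_2$-modules
$$
V=S^3\KK^2\,\oplus\,(\KK^2\otimes C)\,\oplus\,V'',
$$
where $C$ is a plane with a nondegenerate symmetric form. The plane $M$ consists of the forms
which are supported on the middle summand and vanish on $aV$. So it is identified with $C^*$.
The group $\SO(C)$ and the scalar operators on $V$ are similitudes commuting with $a$, and together
they have an open orbit in $M$. All forms in this orbit give isomorphic Lie algebras. This proves
Theorem~\ref{fixed}.

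\section{Concluding remarks}

Uniqueness for a given group may fail even when the number of structures is finite. The quadric
$Q^4=\Gr(2,4)$ has eight $G$-conjugacy classes of structures, and $G$ has index two in
$\Aut(Q^4)$. So there are at least four equivalence classes, while there are only three nilpotent
Lie algebras of dimension four. On the other hand, the two structures on $Q^3$ are given by
$\GG_a^3$ and by the Heisenberg group. Hence $\PP^1$ and $Q^3$ are the only irreducible Hermitian
symmetric varieties which compactify each unipotent group in at most one way.

Two problems are not solved here. We do not classify the structures when there are infinitely many
of them. We also do not determine all flag varieties which compactify a single group in infinitely
many ways. The proof of Theorem~\ref{fixed} uses the fact that commutative and Heisenberg Lie
algebras have many graded automorphisms that do not come from $L$. It would be interesting to know
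whether, on the remaining flag varieties of Picard number one, every unipotent group gives only
finitely many structures.

\end{document}
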